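\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HU}{HU}
\newcommand{\F}{\mathbb{F}}
\newcommand{\trho}{\widetilde{\rho}}

\title{A short proof of the Shintani lifting theorem\\
for unitary Heisenberg--Weil representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imai and Tsushima proved that Heisenberg--Weil representations of finite
unitary groups are compatible with Shintani lifting. We give a short
elementary proof, valid in every characteristic and for all of Gyoja's norm
maps. After restriction of scalars, Frobenius is itself a unitary
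transformation. Both sides of the Shintani identity are then ordinary Weil
characters, and they agree because Lang's theorem identifies the two sets of
fixed points from which they are computed.
\end{abstract}

\section{The theorem}

\subsection*{Groups and representations}

Let $q$ be any prime power. Put $k=\F_q$, $k_r=\F_{q^r}$ and $K=\F_{q^2}$, and
let $k_\infty$ be an algebraic closure of $k$. Write $\bar a=a^q$ for $a\in K$.
Tensor products are over $k$. Representations are complex; one may equally use
$\overline{\mathbb Q}_\ell\simeq\mathbb C$.

Let $(V,h)$ be a nondegenerate hermitian space of dimension $n$ over $K$, with
$h$ linear in the second variable. For a $k$-algebra $R$, extend $h$ and
$a\mapsto\bar a$ by $R$-linearity. Let $U(R)$ be the unitary group of
$V\otimes R$, and let
\begin{gather*}
H(R)=\{(v,a)\in (V\otimes R)\times(K\otimes R) : a+\bar a=h(v,v)\},\\
(v,a)(v',a')=(v+v',\,a+a'+h(v,v')).
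\end{gather*}
The projection $H(R)\to V\otimes R$ is onto, and its kernel is the central
subgroup $Z(R)=\{a : a+\bar a=0\}=Z(k)\otimes R$. The group $U$ acts on $H$ by
$u(v,a)=(uv,a)$, and $G=H\rtimes U$ is a connected algebraic group over $k$.
We also write $\HU(V)$ for $G(k)$. The letter $F$ denotes every map induced by
the $q$-th power map of $k_\infty$.

Fix a nontrivial character $\psi$ of $Z(k)$. The \emph{Heisenberg--Weil
representation} $\rho_V$ is the unique representation of $\HU(V)$ that is
irreducible on $H(k)$ and satisfies
\begin{equation}\label{def}
\tr\rho_V(zu)=\psi(z)\,(-1)^{\dim_KV}(-q)^{\dim_KV^u}
\qquad(z\in Z(k),\ u\in U(k)),
\end{equation}
where $V^u=\ker(u-1)$. This is the definition used in \cite[\S3]{IT1}. That
such a representation exists is due to G\'erardin
\cite[Theorems 3.3 and 4.9.2]{Ge}; the appendix gives a short proof.

Put $K_r=K\otimes k_r$ and $V_r=V\otimes k_r$. Let
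$T_r=1\otimes\Tr_{k_r/k}\colon K_r\to K$, and let $\psi_r=\psi\circ T_r$, a
nontrivial character of $Z(k_r)$. For odd $r$, the ring $K_r$ is the field
$\F_{q^{2r}}$ and $V_r$ is a hermitian space over it. So $G(k_r)$ has a
Heisenberg--Weil representation $\rho_r$ attached to $\psi_r$. As $r$ is odd,
we have $(-1)^n(-q^r)^e=(-1)^{nr}(-q)^{re}$, and the formula defining $\rho_r$
can be written with dimensions over $K$:
\begin{equation}\label{defr}
\tr\rho_r(zu)=\psi_r(z)\,(-1)^{nr}(-q)^{\dim_KV_r^u}
\qquad(z\in Z(k_r),\ u\in U(k_r)).
\end{equation}

\subsection*{Norm maps and the statement}

Let $\Gamma=\langle\sigma\rangle$ be cyclic of order $m$, with $\sigma$ acting
on $G(k_m)$ as $F$. Let $1\le i\le m$, put $d=\gcd(m,i)$, and let $t$ be an
integer with $ti\equiv d\pmod m$. For $g\in G(k_m)$, Lang's theorem gives
$\alpha\in G(k_\infty)$ with
$\alpha^{-1}F^d(\alpha)=(g\sigma^i)^t\sigma^{-it}$. Gyoja's norm \cite{Gy} is
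\begin{equation}\label{norm}
\mathrm N_{i,t}(g\sigma^i)
=\alpha\, g\,F^i(g)\cdots F^{i(m/d-1)}(g)\,\alpha^{-1}.
\end{equation}
It lies in $G(k_d)$, as we shall see again below. Our proof applies to every
choice of $\alpha$.

\begin{thm}[Imai--Tsushima {\cite[Theorem 7.1]{IT1}}]\label{main}
Let $m$ be odd. There is a unique extension $\trho_m$ of $\rho_m$ to
$G(k_m)\rtimes\Gamma$ such that
\begin{equation}\label{shintani}
\tr\trho_m(g\sigma^i)=\tr\rho_d\bigl(\mathrm N_{i,t}(g\sigma^i)\bigr)
\qquad(g\in G(k_m))
\end{equation}
for all $i,t,d$ as above. It is already determined by \eqref{shintani} for any
one pair $(i,t)$ with $d=1$.
\end{thm}

\subsection*{Previous proofs, and what is new}

Henniart and Wang \cite{HW} proved the symplectic analogue for odd $q$, and
noted that their method applies to unitary groups. They construct the extension
in the Schr\"odinger model and argue by induction on the dimension. Orthogonal
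decompositions and parabolic subgroups reduce the identity to an elliptic
torus, which is treated by explicit computation. Imai and Tsushima \cite{IT1}
prove Theorem~\ref{main} by the same induction. They construct the extension
and settle the case $n=1$ by $\ell$-adic cohomology, and they treat the
elliptic torus by tensor induction. I know of no other proof.

What is new here is the proof in \S\ref{sec:proof}, which evaluates both sides
of \eqref{shintani} directly from \eqref{def}. It uses no induction, no model
of the representation, no cohomology, no parabolic subgroups or tori, and none
of Gyoja's results on norm maps. Beyond the definitions above it needs only
linear algebra and Schur's lemma. Section~\ref{sec:compl}, which is not part of
the proof, shows that the argument also covers even $m$ and that our extension
is the geometric one of \cite{IT1}.

The separate ingredients have precedents. Lemma~\ref{vanish} is the classical
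statement on the support of the Weil character \cite{Ho,Ge}. Katz and Tiep
\cite{KT} extend symplectic Weil representations to field automorphisms by
viewing these as elements of a larger symplectic group. Transporting fixed
points by a Lang element is a standard device in Shintani descent; see
\cite{DM,Ha}. The point of this note is that these three ideas together prove
the whole theorem.

\section{The proof}\label{sec:proof}

The group $G(R)$ acts on $V\otimes R$ by the affine maps
\[
(v,a)u\cdot w=v+uw.
\]
The subgroup $H(R)$ is transitive, and the stabilizer of $0$ is
$Z(R)\times U(R)$. So \eqref{def} gives the trace of every element that has a
fixed point. The other elements have trace zero:

\begin{lem}\label{vanish}
If $x\in\HU(V)$ has no fixed point in $V$, then $\tr\rho_V(x)=0$.
\end{lem}

\begin{proof}
Write $x=(v,a)u$. The hypothesis says that $v\notin(1-u)V=(V^u)^\perp$. So
$h(w,v)$ takes every value in $K$ as $w$ runs over $V^u$, and
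$z=h(w,v)-h(v,w)$ takes every value in $Z(k)$. Choose $w\in V^u$ with
$\psi(z)\ne1$, and $y\in H(k)$ above $w$. Then $y$ commutes with $u$, so
$yxy^{-1}=zx$. Hence $\tr\rho_V(x)=\psi(z)\tr\rho_V(x)$.
\end{proof}

\subsection*{Step 1. The extension}

Let $W$ be $V_m$ regarded as a $K$-vector space of dimension $nm$, with the
hermitian form $T_m\circ h$. This form is the tensor product of $h$ with the
trace form of $k_m/k$, so it is nondegenerate. It is preserved by $U(k_m)$. It
is also preserved by the $K$-linear map $f=F|_{V_m}$, because $T_m\circ F=T_m$.
Since $f^m=1$ and $fuf^{-1}=F(u)$ for $u\in U(k_m)$, we obtain a homomorphism
\[
\iota\colon G(k_m)\rtimes\Gamma\longrightarrow\HU(W),\qquad
(v,a)\,u\,\sigma^j\longmapsto (v,T_ma)\,uf^j .
\]
Define $\trho_m=\rho_W\circ\iota$. Formula \eqref{def} for $W$ gives
\begin{equation}\label{twisted}
\tr\trho_m(zu\sigma^j)=\psi_m(z)\,(-1)^{nm}(-q)^{\dim_KV_m^{uf^j}}
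\qquad(z\in Z(k_m),\ u\in U(k_m)).
\end{equation}
As $T_m$ maps $Z(k_m)$ onto $Z(k)$, the map $\iota$ sends $H(k_m)$ onto the
Heisenberg group of $W$. So $\trho_m$ is irreducible on $H(k_m)$. For $j=0$,
formula \eqref{twisted} is \eqref{defr}. Thus $\trho_m$ extends $\rho_m$.

\subsection*{Step 2. The fixed points correspond}

We work in $G(k_\infty)\rtimes\langle F\rangle$, with $\langle F\rangle$
infinite cyclic. This group acts on $V\otimes k_\infty$. Put $x=gF^i$ and
$N=\mathrm N_{i,t}(g\sigma^i)$, and write $d=ti+sm$. The element $x$ commutes
with $F^m$, and it acts on $V_m=W$ as $\iota(g\sigma^i)$ does. The definitions
of $\alpha$ and $N$ say exactly that
\begin{equation}\label{basis}
\alpha^{-1}F^d\alpha=x^t\,(F^m)^s,\qquad
\alpha^{-1}N\alpha=x^{m/d}\,(F^m)^{-i/d}.
\end{equation}
The matrix of exponents has determinant $-(ti+sm)/d=-1$. Therefore
\[
\alpha\,\langle x,F^m\rangle\,\alpha^{-1}=\langle N,F^d\rangle .
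\]
In particular $N$ commutes with $F^d$, that is, $N\in G(k_d)$. Taking the fixed
points of these two groups in $V\otimes k_\infty$, we get a bijection
\begin{equation}\label{bij}
\alpha\colon\ \{w\in V_m : x\cdot w=w\}\ \xrightarrow{\ \sim\ }\
\{w\in V_d : N\cdot w=w\}.
\end{equation}

\subsection*{Step 3. The traces agree}

If the sets in \eqref{bij} are empty, both sides of \eqref{shintani} vanish, by
Lemma~\ref{vanish} applied to $W$ over $K$ and to $V_d$ over $K_d$.

Otherwise let $w\in V_m$ be fixed by $x$. Choose $b\in H(k_m)$ above $w$ and
$c\in H(k_d)$ above $\alpha\cdot w$, and replace
\[
(x,\ N,\ \alpha)\qquad\text{by}\qquad(b^{-1}xb,\ c^{-1}Nc,\ c^{-1}\alpha b).
\]
Thus $g$ becomes $b^{-1}gF^i(b)$. Neither trace in \eqref{shintani} changes.
The relations \eqref{basis}, and hence \eqref{norm} and \eqref{bij}, still
hold, since $b$ commutes with $F^m$ and $c$ with $F^d$.

Now $g$, $N$ and $\alpha$ all fix $0$, so they lie in $Z\times U$. Write $g=zu$
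and $N=z'u'$. Projecting \eqref{norm} to the abelian group $Z$ gives
\[
z'=z+F^i(z)+\dots+F^{i(m/d-1)}(z)=(1\otimes\Tr_{k_m/k_d})(z),
\]
because $F^i$ generates $\Gal(k_m/k_d)$. Hence $\psi_d(z')=\psi_m(z)$. The sets
in \eqref{bij} are now the $K$-vector spaces $V_m^{uf^i}$ and $V_d^{u'}$. They
have the same cardinality, hence the same dimension $e$. By \eqref{twisted} and
\eqref{defr},
\begin{equation}\label{end}
\tr\trho_m(g\sigma^i)=\psi_m(z)(-1)^{nm}(-q)^e,\qquad
\tr\rho_d(N)=\psi_m(z)(-1)^{nd}(-q)^e .
\end{equation}
Since $m$ and $d$ are odd, this proves \eqref{shintani}.

\subsection*{Step 4. Uniqueness}

By Schur's lemma, every extension of $\rho_m$ is $\trho_m\otimes\theta$ for a
character $\theta$ of $\Gamma$. Taking $g=\alpha=1$ in \eqref{shintani} gives
$\tr\trho_m(\sigma^i)=q^{nd}\neq0$. So $\trho_m\otimes\theta$ satisfies
\eqref{shintani} for a given pair $(i,t)$ if and only if $\theta(\sigma^i)=1$.
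When $d=1$ this forces $\theta=1$. Theorem~\ref{main} is proved. \qed

\section{Complements}\label{sec:compl}

\subsection{The unitary group, and the meaning of uniqueness}

For $g\in U(k_m)$ we may take $\alpha\in U(k_\infty)$. So the restriction of
$\trho_m$ to $U(k_m)\rtimes\Gamma$ extends the Weil representation of $U(k_m)$
and satisfies \eqref{shintani} for the norm maps of $U$. It is the only such
extension up to isomorphism, since these identities prescribe its character.
The case $i=t=1$ is the identity in the introduction of \cite{IT1}.

The statements in \cite{IT1} are phrased for one coset at a time, but their
uniqueness assertions must be read with all $i$ together, as in
\cite[Theorem 4.1]{HW}. Indeed, by Step 4, exactly $d$ extensions of $\rho_m$
satisfy \eqref{shintani} for a single pair $(i,t)$. For $U$ even the coset
$i=1$ need not suffice. Take $n=1$ and $m=9$. Then $U(k_9)$ is cyclic of order
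$q^9+1$, $F(u)=u^{-q}$, and the Weil representation is the sum of the nontrivial
characters. A character of order $q^3+1$ and its $\Gamma$-conjugates give three
lines that $\sigma$ permutes cyclically. Multiplying the action of $\sigma$ on
their sum by a primitive ninth root of unity changes the trace of $\sigma^3$,
but changes no trace on $U(k_9)\sigma$.

\subsection{Even degree}

For even $r$ we have $K_r\simeq k_r\times k_r$. Accordingly $V_r=Y\oplus Y^*$
for an $n$-dimensional $k_r$-space $Y$, the group $H(k_r)$ is the usual
Heisenberg group of $Y\oplus Y^*$, and $U(k_r)=\GL(Y)$. Let $\rho_r$ be the
Schr\"odinger representation of $H(k_r)$ on $\mathbb C[Y]$ with central
character $\psi_r$, extended to $G(k_r)$ by the permutation action of $\GL(Y)$
(cf.\ \cite{Ge}). The following case, which lifts from a unitary group to a
general linear group, is not treated in \cite{IT1}.

\begin{prop}
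With this definition, Theorem~\ref{main} also holds for even $m$.
\end{prop}

\begin{proof}
For even $r$ and $u\in\GL(Y)$ we have $\tr\rho_r(u)=|Y^u|=|V_r^u|^{1/2}$, and
$\dim_KV_r^u=r\dim_{k_r}Y^u$ is even. So \eqref{defr} holds for all $r$. With
irreducibility on $H(k_r)$ it characterizes $\rho_r$, by the Stone--von Neumann
theorem and Schur's lemma. Step 1 therefore applies in every degree. In
particular $\rho_d$ is a pullback of the representation attached to the
$K$-space $V_d$, so Lemma~\ref{vanish} holds for $\rho_d$. Steps 2 and 3 are
unchanged up to \eqref{end}, and give \eqref{shintani} up to the factor
$(-1)^{n(m-d)}$. For even $m$ this factor equals $(-1)^{ni}$. It disappears on
twisting $\rho_W\circ\iota$ by the character $\sigma\mapsto(-1)^n$ of $\Gamma$.
Step 4 is unchanged.
\end{proof}

\subsection{The geometric extension}

Let $m$ be odd and let $V=K^n$ with the standard form. Let $X$ be the affine
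variety $z^{q^m}+z=\sum_{j=1}^n x_j^{q^m+1}$ over $k_\infty$. The group $G(k_m)$
acts on it by
\[
(v,a)u\cdot(x,z)=\Bigl(v+ux,\ z+a+\sum_j v_j^{q^m}(ux)_j\Bigr),
\]
and on its cohomology by $g\mapsto(g^{-1})^*$. Let $\ell\nmid q$ be prime. By
\cite[Theorem 2.5]{IT2}, the $\psi_m$-isotypic part of
$H^j_c(X,\overline{\mathbb Q}_\ell)$ is zero for $j\ne n$ and is $\rho_m$ for
$j=n$. Let $\phi\colon X\to X$ be the $q^2$-th power map, and let
$\Phi=(-q)^{-n}\phi^*$ on this model of $\rho_m$. In \cite{IT1} the extension is
defined by letting $\sigma$ act as $\Phi^{(m-1)/2}$.

\begin{prop}
We have $\Phi=\trho_m(\sigma^{-2})$, and hence $\Phi^{(m-1)/2}=\trho_m(\sigma)$.
\end{prop}

\begin{proof}
From $\phi\circ g=F^2(g)\circ\phi$ we get
$\Phi\rho_m(g)\Phi^{-1}=\rho_m(F^{-2}(g))$. So $\Phi$ is a scalar multiple of
$\trho_m(\sigma^{-2})$, which has trace $q^n$. The Grothendieck--Lefschetz
formula for the Frobenius maps $a^{-1}\circ\phi$, with $a\in Z(k_m)$, gives
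\[
q^n\tr\Phi=q^{-m}\sum_{a\in Z(k_m)}\psi_m(a)^{-1}\,
\#\{(x,z)\in X : x\in K^n,\ z^{q^2}-z=a\}.
\]
For $x\in K^n$ the sum $\sum_j x_j^{q^m+1}$ lies in $k$. So each of the $q^m$
points $(x,z)$ above $x$ has $z\in\F_{q^{2m}}$. For each of them,
$a=z^{q^2}-z$ lies in $Z(k_m)$ and has trace zero to $K$, so $\psi_m(a)=1$. The
right side is therefore $q^{2n}$, and $\tr\Phi=q^n$.
\end{proof}

\appendix
\section{Existence of the Heisenberg--Weil representation}

Theorem~\ref{main} presupposes the representation \eqref{def}. We construct it
here, so that the proof depends on no outside result about Weil
representations. The averaging operator is the one Ward used for symplectic
groups \cite{Wa}; see also \cite[\S4]{La}. Write $H,Z,U$ for the groups of
$k$-points.

Let $\eta$ be an irreducible unitary representation of $H$ on which $Z$ acts by
$\psi$. The argument of Lemma~\ref{vanish} with $u=1$ shows that $\tr\eta$
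vanishes outside $Z$. So $\eta$ has dimension $q^n$ and is unique. Hence for
$u\in U$ there is a unitary operator $A_u$ with
$A_u\eta(y)A_u^{-1}=\eta(u(y))$ for all $y\in H$. If $y$ lies above $v\in V$,
then $u(y)y^{-1}=(uv-v,\,h(v-uv,v))$. By Schur's lemma,
\[
P_u:=\sum_{v\in V}\eta\bigl(uv-v,\,h(v-uv,v)\bigr)
=A_u\sum_{y\in H/Z}\eta(y)A_u^{-1}\eta(y)^{-1}
=q^n\tr(A_u^{-1})\,A_u .
\]
Put $e=\dim_KV^u$. The first sum has trace $q^{n+2e}$, so $|\tr A_u|=q^e$. Thus
$\rho(u):=(-q)^{-n-e}P_u$ is a unitary multiple of $A_u$, and its trace is
$(-1)^n(-q)^e=q^n(-q)^{e-n}$.

By Schur's lemma, $\rho(u)\rho(u')=\gamma\,\rho(uu')$ with $|\gamma|=1$. We claim
that $\tr(P_uP_{u'})$ is $q^n$ times a power of $-q$. Taking traces then shows
that $\gamma$ is an integral power of $-q$, so $\gamma=1$.

To prove the claim, let $L=\{(v,w)\in V\oplus V : uv-v+u'w-w=0\}$. The group law
gives $\tr(P_uP_{u'})=q^n\sum_{\xi\in L}\psi(Q(\xi))$, where $Q\colon L\to Z$ is
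\[
Q(v,w)=h(v-uv,v)+h(w-u'w,w)+h(uv-v,u'w-w).
\]
Fix $\delta\neq0$ in $Z$, so that $Z=\delta k$. Then $Q(\xi)=\delta B(\xi,\xi)$
for a sesquilinear form $B$ on $L$ with $B(\xi,\xi)\in k$. A sesquilinear form
for $K/k$ is determined by its values on the diagonal, so $B$ is hermitian and
has an orthogonal basis. The sum over $L$ is therefore a product of sums
$\sum_{\lambda\in K}\psi(z\lambda\bar\lambda)$ with $z\in Z$. Such a sum is
$(-q)^2$ if $z=0$. Otherwise it is $1-(q+1)=-q$, since the norm
$K^\times\to k^\times$ is onto with fibres of size $q+1$. This proves the claim.

So $yu\mapsto\eta(y)\rho(u)$ is a representation satisfying \eqref{def}. Any
other extension of $\eta$ is its twist by a linear character of $U$. The traces
in \eqref{def} are nonzero, so only the trivial twist satisfies \eqref{def}.
\qed

\begin{thebibliography}{IT2}

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Fonctions $L$ des vari\'et\'es de
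Deligne--Lusztig et descente de Shintani}, M\'em. Soc. Math. France \textbf{20}
(1985).

\bibitem[Ge]{Ge} P. G\'erardin, \emph{Weil representations associated to finite
fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem[Gy]{Gy} A. Gyoja, \emph{Liftings of irreducible characters of finite
reductive groups}, Osaka J. Math. \textbf{16} (1979), 1--30.

\bibitem[Ha]{Ha} S. Harper, \emph{Shintani descent, simple groups and spread},
arXiv:2008.02558.

\bibitem[HW]{HW} G. Henniart and C.-H. Wang, \emph{Weil representations over
finite fields and Shintani lift}, J. Algebra \textbf{388} (2013), 311--323;
arXiv:1303.5141.

\bibitem[Ho]{Ho} R. Howe, \emph{On the character of Weil's representation},
Trans. Amer. Math. Soc. \textbf{177} (1973), 287--298.

\bibitem[IT1]{IT1} N. Imai and T. Tsushima, \emph{Shintani lifts for Weil
representations of unitary groups over finite fields}, arXiv:1906.03615.

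\bibitem[IT2]{IT2} N. Imai and T. Tsushima, \emph{Geometric construction of
Heisenberg--Weil representations for finite unitary groups and Howe
correspondences}, arXiv:1812.10226.

\bibitem[KT]{KT} N. M. Katz and P. H. Tiep, \emph{Exponential sums and total
Weil representations of finite symplectic and unitary groups},
arXiv:2005.09055.

\bibitem[La]{La} F. Ladisch, \emph{The character of the Weil representation of
a finite abelian group of odd order}, arXiv:2303.09676.

\bibitem[Wa]{Wa} H. N. Ward, \emph{Representations of symplectic groups},
J. Algebra \textbf{20} (1972), 182--195.

\end{thebibliography}

\end{document}
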